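\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\bO}{\mathbf O}
\newcommand{\vt}{\vartheta}
\newcommand{\oq}{\overline q}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Div}{div}

\title[Weber's formula in every genus]{Weber's Formula in Every Genus:\\ Theta Constants from the Multitangents Alone}
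\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the fourth power of the quotient of two even theta constants of a curve of any genus as a quotient of two products of four determinants. As in Weber's formula for plane quartics, the entries are coefficients of the multitangents. No contact points, auxiliary quadrics or equations of the curve are needed. These determinants are nonzero for a general curve. A second, larger determinantal formula in the multitangents computes the quotients for every curve without exception, and for every indecomposable principally polarized abelian variety. We also prove Celik's conjecture on products of sections of odd theta characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Theta constants are the classical coordinates on moduli spaces of principally polarized abelian varieties. A formula which computes them from the geometry of a curve makes the Torelli map explicit, and for this reason such formulas have accompanied the Schottky problem since the nineteenth century.

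Let $\calC$ be a smooth projective curve of genus $g\ge2$ over $\CC$ and let $\tau$ be a Riemann matrix of $\calC$. If $\calC$ is hyperelliptic, Thomae's formula \cite{Tho} gives the quotients $\vt[p_1](\tau)^4/\vt[p_2](\tau)^4$ in terms of the branch points. If $\calC$ is a plane quartic, Weber's formula \cite[p.~162]{Web} reads
\begin{equation}\label{weber}
\left(\frac{\vt[p_1](\tau)}{\vt[p_2](\tau)}\right)^4=(-1)^n\,
\frac{[\beta_1,\beta_2,\beta_3]\,[\beta_1,\beta_{12},\beta_{13}]\,[\beta_{12},\beta_2,\beta_{23}]\,[\beta_{13},\beta_{23},\beta_3]}
{[\beta_{23},\beta_{13},\beta_{12}]\,[\beta_{23},\beta_3,\beta_2]\,[\beta_3,\beta_{13},\beta_1]\,[\beta_2,\beta_1,\beta_{12}]},
\end{equation}
where the brackets are determinants of equations of suitably labeled bitangents. The quartic itself does not appear, and each equation may be scaled at will.

Nart and Ritzenthaler \cite{NR} reproved \eqref{weber}. They remarked on the difficulty of extending it to arbitrary genus and suggested an algorithm instead. Following this suggestion, Celik \cite[Theorem 1.1]{Cel} obtained a formula for non-hyperelliptic curves of any genus. Its determinants are formed from quadrics through the contact points of tetrads of multitangents, evaluated at the contact points of two further multitangents. It therefore needs the curve as well as its multitangents. It also assumes that certain products of sections are linearly independent, which is the subject of a conjecture at the end of \cite[Section 3]{Cel}. The earlier formulas of Shepherd-Barron \cite{SB} likewise evaluate sections at points of the curve.

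The multitangents do determine a general curve, by Caporaso and Sernesi \cite{CS}, and this has been made effective for general curves of genus at most $7$ \cite{Leh4,CKRS,Leh5,CL}. Grushevsky and Salvati Manni \cite{GSM} compute the second order theta constants in every genus from the gradients of the odd theta functions. These gradients are equations of the multitangents with a particular transcendental scaling, and their method needs that scaling \cite[Remark 4]{GSM}. To our knowledge, no closed formula in the multitangents alone has been published for general curves of any genus $g\ge4$. We give one for all $g$.

Write characteristics as $s=(\epsilon,\epsilon')\in V=\FF_2^g\oplus\FF_2^g$, with parity $a(s)=\epsilon\cdot\epsilon'$ and standard symplectic form $\langle\,,\rangle$. Let $D_s$ be the corresponding theta characteristic divisor, and let $\calQ$ be the set of odd $s$ with $\ell(D_s)=1$. Fix any basis of regular differentials. For $s\in\calQ$, let $\beta_s=(\beta_{s,1},\dots,\beta_{s,g})$ be the coordinates of any differential with divisor $2D_s$. Thus $\beta_s$ is an arbitrarily scaled equation of the \emph{multitangent} with label $s$. For the other odd $s$ put $\beta_s=0$.

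For $u,v\in V$ with $\langle u,v\rangle=1$, let $\bO_{u,v}$ be the set of odd $s$ such that $s+u$ and $s+v$ are even. It has $\nu=2^{g-2}(2^{g-1}+1)$ elements. Define the matrix
\[
M_{u,v}=\Big((-1)^{\langle r,s\rangle}\beta_{s,i}\Big),
\]
with a column for each $s\in\bO_{u,v}$, and a row for each pair $(r,i)$ with $r$ odd, $r\notin\bO_{u,v}$ and $1\le i\le g$.

Let $p_1\ne p_2$ be even and put $e=p_1+p_2$. Choose odd $q,\oq$ with $q+\oq=e$, put $u=q+p_1$, and choose $v$ such that $\langle u,v\rangle=1$ and $q+v,\oq+v$ are even. This is possible by Lemma~\ref{choice}, which also shows that $q$ and $\oq$ index columns of each of
\[
M_1=M_{u,v},\qquad M_2=M_{u,v+e},\qquad M_3=M_{u+e,v},\qquad M_4=M_{u+e,v+e}.
\]
Select $\nu-1$ rows of $M_k$. Let $\Delta_k(q)$ be the determinant of these rows with the column $\oq$ deleted. Let $\Delta_k(\oq)$ be the same determinant with the column $q$ replaced by the column $\oq$.

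\begin{theorem}\label{main}
Let $n=a(p_1+p_2)$. For a general curve of genus $g\ge2$, each $M_k$ has rank $\nu-1$. For any selection of linearly independent rows the eight determinants are nonzero, and
\begin{equation}\label{formula}
\left(\frac{\vt[p_1](\tau)}{\vt[p_2](\tau)}\right)^4=(-1)^n\,
\frac{\Delta_1(\oq)\,\Delta_2(\oq)\,\Delta_3(q)\,\Delta_4(q)}{\Delta_1(q)\,\Delta_2(q)\,\Delta_3(\oq)\,\Delta_4(\oq)}.
\end{equation}
With denominators cleared, \eqref{formula} holds for every curve and every selection of rows.
\end{theorem}

For a special curve the last assertion may read $0=0$. Our second formula has no exceptions. Let $H$ be the complex vector space with basis $(\mathbf e_\sigma)_{\sigma\in\FF_2^g}$. For $s=(\epsilon,\epsilon')$ put
\[
b_s=\sum_\sigma(-1)^{\sigma\cdot\epsilon'}\mathbf e_\sigma\otimes\mathbf e_{\sigma+\epsilon},\qquad
B_s(y,t)=\sum_\sigma(-1)^{\sigma\cdot\epsilon'}y_\sigma t_{\sigma+\epsilon}\quad(y,t\in H).
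\]
The tensor $b_s$ is skew for odd $s$. We then view it in $\bigwedge^2H$, with $y\wedge t=y\otimes t-t\otimes y$. Consider the following equations in $\bigwedge^3H$, bilinear in the unknowns $t\in H$ and $\mu\in\CC^{\calQ}$:
\begin{equation}\label{system}
t\wedge\sum_{s\in\calQ}\mu_s\,\beta_{s,i}\,\beta_{s,j}\,b_s=0\qquad(1\le i,j\le g).
\end{equation}
Multiply their components by all monomials of bidegree $(3,2^g-1)$ in $(t,\mu)$, and choose a maximal linearly independent set of the products. Let $R$ be the matrix whose rows are their coefficient vectors. Fix $s_0\in\calQ$. For even $p$, let $R_p$ be obtained from $R$ by appending the coefficient vector of $B_p(t,t)^2\mu_{s_0}^{2^g}$ as a last row.

\begin{theorem}\label{every}
Let $\calC$ be any curve of genus $g\ge2$.
\begin{enumerate}
\item The system \eqref{system} defines exactly $4^g$ reduced points of $\PP(H)\times\PP(\CC^\calQ)$. They are indexed by $v\in V$ so that, at the point with index $v$, the vector $\big(B_p(t,t)\big)_{p\ \mathrm{even}}$ is a nonzero multiple of $\big((-1)^{\langle v,p\rangle}\vt[p](\tau)^2\big)_{p\ \mathrm{even}}$.
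\item There is a set of columns for which the maximal minors $\mathcal D_p$ of the matrices $R_p$ are not all zero. For every such set there is a constant $c\neq0$ such that
\[
\vt[p](\tau)^4=c\,\mathcal D_p\qquad\text{for all even }p.
\]
\end{enumerate}
The same holds for every indecomposable principally polarized abelian variety of dimension $g\ge2$, with the tangent hyperplanes to the theta divisor at its smooth $2$-torsion points in place of the multitangents.
\end{theorem}

In particular, hyperelliptic curves and curves with vanishing theta constants are included. The price for discarding the curve is size. The determinants in \cite{Cel} have order $g-1$, those in Theorem~\ref{main} have order $\nu-1$, and those in Theorem~\ref{every} are far larger.

Finally, we prove the conjecture of \cite{Cel}. Let $\kappa$ be the canonical divisor.

\begin{theorem}\label{span}
For every curve of genus $g\ge2$ and every $v\in\Jac(\calC)[2]=V$, the multiplication map
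\[
\bigoplus_{s,\,s+v\in\calQ}\calL(D_s)\otimes\calL(D_{s+v})\longrightarrow\calL(\kappa+v)
\]
is surjective.
\end{theorem}

Several ingredients are borrowed. We read Riemann's relation as a statement about a finite Fourier transform, as Fay does in \cite{Fay79}. Cancelling unknown scalars in a product of four quotients is modeled on the proof of \eqref{weber} in \cite{NR}. When the $\beta_s$ are the true gradients and $\mu=(1,\dots,1)$, the equations \eqref{system} are the linear system for $t$ in \cite[Propositions 7 and 9]{GSM}. The new point in Theorem~\ref{every} is that leaving $\mu$ unknown creates no further solutions apart from sign changes, even to first order.

Section~\ref{background} collects what we need on characteristics, theta functions and theta divisors. Theorems~\ref{main}, \ref{every} and \ref{span} are proved in Sections~\ref{secmain}, \ref{secevery} and \ref{secspan} respectively. Section~\ref{secapply} states the resulting algorithm and discusses low genus.

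\section{Theta Characteristics}\label{background}

\subsection{Quadratic forms over $\FF_2$}\label{quad}
We write $V_g$ for $V$ when the genus varies, and $o=(1,1)$ for the odd element of $V_1$. For all $s,u,v\in V$,
\begin{equation}\label{parity}
a(s)+a(s+u)+a(s+v)+a(s+u+v)=\langle u,v\rangle .
\end{equation}
Suppose that $\langle u,v\rangle=1$. Then each coset of the plane spanned by $u,v$ contains either one or three odd elements, and $\bO_{u,v}$ consists of the odd elements of the cosets of the first kind.

The group $\Sp_{2g}(\ZZ)$ acts on characteristics by affine maps which preserve parity, and their linear parts exhaust $\Sp(V)$. So we can move $(u,v)$ to \emph{standard position}, meaning that $u,v$ span the first summand of $V_g=V_1\oplus V_{g-1}$. In this position
\[
\bO_{u,v}=\{(o,m)\mid m\in V_{g-1}\text{ even}\},
\]
which has $\nu$ elements. The remaining odd characteristics are the $(j,r)$ with $j\ne o$ and $r\in V_{g-1}$ odd.

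\begin{lemma}\label{choice}
The choices preceding Theorem~\ref{main} are possible. For any such choice, the four pairs $(u,v)$, $(u,v+e)$, $(u+e,v)$, $(u+e,v+e)$ have symplectic product $1$, and the four corresponding sets $\bO$ contain $q$ and $\oq$.
\end{lemma}

\begin{proof}
The Steiner set of $e$ consists of $2^{g-2}(2^{g-1}-1)>0$ pairs $\{q,\oq\}$ \cite[Section 5.4.2]{Dol}. The quadratic form $Q(x)=a(q+x)+a(q)$ has Arf invariant $1$, and $Q(e)=0$, $Q(u)=Q(u+e)=1$. Hence $u\in e^\perp$, and $Q$ descends to a form of Arf invariant $1$ on $e^\perp/e$, in which $u$ is nonzero.

Take $v\in e^\perp$ with $\langle u,v\rangle=1$. If $Q(v)=0$, the plane spanned by $u,v$ has Arf invariant $0$. Its orthogonal complement in $e^\perp/e$ then contains an $x$ with $Q(x)=1$, and we replace $v$ by $v+x$. Now $Q(v)=Q(v+e)=1$, so $q+v$ and $\oq+v$ are even.

For any admissible choice, \eqref{parity} gives $\langle u,e\rangle=\langle v,e\rangle=0$. The remaining claims follow, since adding $e$ interchanges $q$ and $\oq$.
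\end{proof}

\subsection{Theta functions}
For $\tau$ in the Siegel upper half space $\HH_g$ and $s=(\epsilon,\epsilon')\in\ZZ^{2g}$, put
\[
\vt[s](z)=\sum_{x\in\ZZ^g+\epsilon/2}\exp\big(\pi\ii\,x\cdot\tau x+2\pi\ii\,x\cdot(z+\epsilon'/2)\big).
\]
From now on we omit $\tau$, so that the theta constants are the numbers $\vt[p](0)$. Elements of $V$ are lifted with entries $0,1$. We put $\vt=\vt[0]$ and denote its partial derivatives by $\vt_i,\vt_{ij}$. For odd $s$, let $\gamma_s=(\gamma_{s,1},\dots,\gamma_{s,g})$ be the gradient of $\vt[s]$ at $0$.

We use the following standard identities \cite{Igu}, \cite[Chapter II]{Mum}. For $d=(\delta,\delta')\in\ZZ^{2g}$ and the half period $w_d=(\tau\delta+\delta')/2$,
\begin{align}
\vt[s+2d](z)&=(-1)^{\epsilon\cdot\delta'}\vt[s](z),\label{modtwo}\\
\vt[s](z+w_d)&=\exp\Big(-\pi\ii\big(\tfrac14\delta\cdot\tau\delta+\delta\cdot z+\tfrac12\delta\cdot(\epsilon'+\delta')\big)\Big)\,\vt[s+d](z).\label{shift}
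\end{align}
Riemann's quartic relation, applied to $(2z,x_1,x_2,x_3)$ with $x_1+x_2+x_3=0$, says that for every $r\in V$
\begin{equation}\label{riemann}
\sum_{s\in V}(-1)^{\langle r,s\rangle}\,\vt[s](2z)\prod_{j=1}^3\vt[s](x_j)=2^g\,\vt[r](z)\prod_{j=1}^3\vt[r](z+x_j).
\end{equation}
Let $K(z)\in H$ be the vector whose coordinate $K_\sigma(z)$ is the theta function with characteristic $(\sigma,0)$ evaluated at $(2z,2\tau)$. The map $t\mapsto f_t=\sum t_\sigma K_\sigma$ identifies $H$ with the space of second order theta functions. The addition formula is
\begin{equation}\label{addition}
B_s\big(K(z),K(w)\big)=\vt[s](z+w)\,\vt[s](z-w).
\end{equation}

\subsection{Theta divisors and multitangents}\label{divisors}
Let $A=\CC^g/(\ZZ^g+\tau\ZZ^g)$ with $g\ge2$, and let $\Theta=\Div\vt$. The $\gamma_s$ span $\CC^g$ \cite[Section 1]{GSM}. The $\vt_i$ restrict to linearly independent sections of $\calO_\Theta(\Theta)$ \cite[Section 4.4]{BL}. If $A$ is \emph{indecomposable}, that is, not a nontrivial product of principally polarized abelian varieties, then $\Theta$ is a prime divisor, and it is normal by Ein and Lazarsfeld \cite[Theorem 1]{EL}.

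Jacobians are indecomposable. For $A=\Jac(\calC)$, Riemann's singularity theorem shows that $\gamma_s\ne0$ exactly when $s\in\calQ$. In that case $\gamma_s$ gives the coordinates, in the normalized basis, of a differential with divisor $2D_s$ \cite[Chapter I]{Fay73}. Thus
\begin{equation}\label{scale}
\beta_s=\lambda_s\,L\gamma_s\qquad\text{with }\lambda_s\in\CC^*,\quad L\in\mathrm{GL}_g(\CC)\text{ independent of }s.
\end{equation}
For an arbitrary $A$ we define $\calQ=\{s\text{ odd}\mid\gamma_s\neq0\}$ and let the $\beta_s$ be any vectors of the form \eqref{scale}.

\begin{lemma}\label{twotheta}
Let $A$ be indecomposable and let $D\in|2\Theta|$.
\begin{enumerate}
\item If $D$ is not reduced, then $D=2\Div\vt[v]$ for some $v\in V$.
\item The components of $D$ which are translates of abelian subvarieties have linearly independent classes in $H^2(A,\CC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
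The principal polarization identifies the class of a divisor $D'$ with an endomorphism $\alpha_{D'}$ of $A$. On $\CC^g$ this endomorphism is self-adjoint for the Hermitian form of $\Theta$, and $\alpha_\Theta=1$ \cite[Section 5.2]{BL}. If $D'$ is effective and nonzero, then $\alpha_{D'}$ is positive semidefinite and nonzero. A self-adjoint idempotent of $A$ splits $A$ as a polarized product, so it equals $0$ or $1$.

(1) Let $D\ge2D'$ with $D'$ prime, and put $\alpha=\alpha_{D'}$. Then $0\le\alpha\le1$, so $\alpha-\alpha^2$ has its eigenvalues in $[0,\frac14]$. Its powers preserve the lattice and tend to $0$. It is therefore nilpotent, and being self-adjoint it is zero. So $\alpha=1$ and $D=2D'$, where $D'$ is a translate of $\Theta$. The translation is by a $2$-torsion point because $2D'\sim2\Theta$.

(2) The endomorphism of such a component $D_k$ has rank one, so it equals $m_k\pi_k$ with $\pi_k$ the orthogonal projection onto a complex line and $m_k>0$. The eigenvalue $m_k$ is an algebraic integer and $2m_k$ is the trace on the lattice, so $m_k\in\ZZ$. As $g\ge2$ and $A$ is indecomposable, $m_k\ge2$. From $\sum m_k\pi_k\le2$ we get $\sum\pi_k\le1$. Hence the lines are mutually orthogonal, and the classes are independent.
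\end{proof}

\section{Computation of Theta Constants}\label{secmain}

In this section we prove Theorem~\ref{main}. The scalars $\lambda_s$ in \eqref{scale} only rescale the columns of the $M_k$, and the numerator and denominator of \eqref{formula} have the same degree in each $\beta_s$. We may therefore take $\beta_s=L\gamma_s$, and let $\tau$ be any point of $\HH_g$.

\subsection{Linear relations among the multitangents}

\begin{lemma}\label{kernel}
Let $\langle u,v\rangle=1$. Let $x_1,x_2,x_3\in\CC^g$ be half periods representing $u,v,u+v$, with $x_1+x_2+x_3=0$. Then the vector with coordinates
\[
c_s=\vt[s](x_1)\,\vt[s](x_2)\,\vt[s](x_3)\qquad(s\in\bO_{u,v})
\]
lies in the kernel of $M_{u,v}$. If no even theta constant vanishes, all its coordinates are nonzero.
\end{lemma}

\begin{proof}
Define $c_s$ by the same expression for all $s\in V$. By \eqref{shift}, it is a nonzero multiple of $\vt[s+u](0)\,\vt[s+v](0)\,\vt[s+u+v](0)$. These three characteristics are all even exactly when $s\in\bO_{u,v}$. This proves the last assertion, and shows that $c_s=0$ for $s\notin\bO_{u,v}$.

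If $r$ is odd and not in $\bO_{u,v}$, then its coset contains three odd characteristics. So three of the four factors on the right of \eqref{riemann} vanish at $z=0$. Taking gradients at $z=0$ gives $\sum_{s\in\bO_{u,v}}(-1)^{\langle r,s\rangle}c_s\gamma_s=0$.
\end{proof}

\subsection{Isolating two theta constants}\label{isolate}
Assume for the moment that no even theta constant vanishes. Let $c^1,\dots,c^4$ be the kernel vectors of $M_1,\dots,M_4$ given by the respective triples
\begin{align*}
&(w_u,\ w_v,\ -w_u-w_v), &&(w_u,\ w_v+w_e,\ -w_u-w_v-w_e),\\
&(w_u+w_e,\ w_v,\ -w_u-w_v-w_e), &&(w_u-w_e,\ w_v+w_e,\ -w_u-w_v).
\end{align*}
Since determinants are alternating in the columns, Lemma~\ref{kernel} gives
\begin{equation}\label{cramer}
c^k_q\,\Delta_k(q)+c^k_{\oq}\,\Delta_k(\oq)=0\qquad(k=1,\dots,4).
\end{equation}
Write $q=(\epsilon,\epsilon')$ and $e=(\eta,\eta')$. In the next computation we add characteristics in $\ZZ^{2g}$. Put $\varphi=\vt[q]/\vt[q+e]$, which is $\pm\vt[q]/\vt[\oq]$. The contributions of the second and third members of the triples cancel, and we find
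\begin{equation}\label{cancel}
\frac{c^1_q\,c^2_q\,c^3_{\oq}\,c^4_{\oq}}{c^1_{\oq}\,c^2_{\oq}\,c^3_q\,c^4_q}=\frac{\varphi(w_u)^2}{\varphi(w_u+w_e)\,\varphi(w_u-w_e)}.
\end{equation}
By \eqref{shift}, for $d=(\delta,\delta')$ we have
\[
\varphi(z+w_d)=\ii^{\,\delta\cdot\eta'}\,\frac{\vt[q+d](z)}{\vt[q+e+d](z)}.
\]
Taking $d=\pm e$ and using \eqref{modtwo}, we obtain
\[
\varphi(z+w_e)=\frac{\ii^{\,\eta\cdot\eta'}(-1)^{\epsilon\cdot\eta'}}{\varphi(z)},\qquad
\varphi(z-w_e)=\frac{\ii^{-\eta\cdot\eta'}(-1)^{(\epsilon+\eta)\cdot\eta'}}{\varphi(z)}.
\]
So \eqref{cancel} equals $(-1)^{\eta\cdot\eta'}\varphi(w_u)^4$. Taking $d=u$ and $z=0$ shows that this is $(-1)^n\vt[p_1](0)^4/\vt[p_2](0)^4$. Together with \eqref{cramer}, we get
\[
\vt[p_1](0)^4\,\Delta_1(q)\Delta_2(q)\Delta_3(\oq)\Delta_4(\oq)=(-1)^n\,\vt[p_2](0)^4\,\Delta_1(\oq)\Delta_2(\oq)\Delta_3(q)\Delta_4(q).
\]
For fixed $L$ and fixed rows, both sides are holomorphic in $\tau$. Hence the identity holds on all of $\HH_g$, which is the last assertion of Theorem~\ref{main}.

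\subsection{The rank for a general curve}

\begin{proposition}\label{rank}
For a general curve of genus $g\geq 2$, the kernel of every $M_{u,v}$ has dimension one.
\end{proposition}

\begin{proof}
Under $\Sp_{2g}(\ZZ)$, the theta transformation formula changes the gradients by a common invertible matrix and by nonzero scalars. The pairing $\langle r,s\rangle$ changes by a function of $r$ plus a function of $s$. None of this affects ranks, so we may assume that $(u,v)$ is in standard position and $L=1$.

For a function $F$ on $V_{g-1}$, write $\widehat F(r)=\sum_m(-1)^{\langle r,m\rangle}F(m)$. Abbreviate $\gamma_{(o,m)}$ to $\gamma_m$. A vector $c$ lies in the kernel if and only if the function $m\mapsto c_m\gamma_m$, extended by zero to odd $m$, has a Fourier transform which vanishes at all odd $r$.

We prove by induction on $g\ge1$ that for a general curve \emph{the kernel has dimension one and the $\gamma_m$ span $\CC^g$}. For $g=1$ there is one unknown and no equation, and $\vt[o]'(0)\ne0$. A general curve has no vanishing even theta constant \cite{Har}, so its kernel is nonzero by Lemma~\ref{kernel}. Since Teichm\"uller space is connected, it is enough to exhibit one curve of genus $g+1$ for which the vectors span and the kernel has dimension at most one.

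\emph{The limit.} Let $\tau_0$ be a Riemann matrix of a general curve of genus $g$. Its kernel is spanned by a vector $c$ with no zero coordinate. Take any $\tau_1\in\HH_1$. The block diagonal matrix $\tau_0\oplus\tau_1$ is the limit of a sequence of Riemann matrices of smooth curves \cite[Chapter III]{Fay73}. Their off-diagonal blocks $\zeta\in\CC^g$ are nonzero, because Jacobians are indecomposable. After passing to a subsequence, $\zeta/|\zeta|$ tends to some $x\ne0$. For $s\in V_g$ and $j\in V_1$ the theta series gives, locally uniformly in $(z,y)\in\CC^g\times\CC$,
\[
\vt[s,j](z,y)=\vt[s](z)\,\vt[j](y)+\frac1{2\pi\ii}\,\partial_\zeta\vt[s](z)\,\vt[j]'(y)+O(|\zeta|^2).
\]
The functions on the right are taken at the diagonal blocks, and $\partial_\zeta$ is the derivative in $z$ along $\zeta$.

Multiply the last coordinate of all gradients by $2\pi\ii/|\zeta|$. After rescaling each of them by a nonzero scalar, the gradients with characteristics $(o,m,j)$ converge to
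\begin{equation}\label{limit}
\begin{cases}
\big(\gamma_m,\ \theta_j\,\gamma_m\cdot x\big)&\text{if $m$ is even and }j\ne o,\\
(0,1)&\text{if $m$ is odd and }j=o.
\end{cases}
\end{equation}
Here $\gamma_m$ is taken at $\tau_0$, and $\theta_j=\vt[j]''(0)/\vt[j](0)$ at $\tau_1$. Up to a common additive constant, the three $\theta_j$ are the values of $-\wp$ at the nonzero half periods, so they are distinct. Some $\gamma_m\cdot x$ is nonzero by induction. Hence the vectors \eqref{limit} span $\CC^{g+1}$. By semicontinuity of the rank, it remains to bound the kernel of the system formed with them.

\emph{The kernel of the limit.} Let $F(m,j)$ be a function on $V_{g-1}\oplus V_1$, supported on the even elements, whose values are multiples of the vectors \eqref{limit}. Suppose that $\widehat F$ vanishes at all odd elements. Put $F_j(m)=(-1)^{\langle o,j\rangle}F(m,j)$, so that
\[
\widehat F(r,k)=\sum_{j\in V_1}(-1)^{\langle k+o,j\rangle}\widehat{F_j}(r).
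\]
The element $(r,k)$ is odd when $r$ is odd and $k\ne o$, and when $r$ is even and $k=o$. So the equations say:
\begin{itemize}
\item[(a)] for odd $r$, the value $\widehat{F_j}(r)$ does not depend on $j$;
\item[(b)] for even $r$, we have $\sum_j\widehat{F_j}(r)=0$.
\end{itemize}
The first $g$ coordinates of $F_o$ are zero. By (a) and the induction hypothesis, there are scalars $\alpha_j$ such that
\[
F_j(m)=\alpha_j\,c_m\big(\gamma_m,\ \theta_j\,\gamma_m\cdot x\big)\qquad(j\ne o,\ m\text{ even}).
\]
The last coordinate of such an $F_j$ is a linear combination of the first $g$, so all coordinates of $\widehat{F_j}$ vanish at odd $r$. By (a) the same is true for $j=o$. With (b) and Fourier inversion, this gives $\sum_jF_j=0$.

The support of $F_o$ is disjoint from the supports of the other $F_j$. Therefore $F_o=0$ and $\sum\alpha_j=\sum\alpha_j\theta_j=0$. These are two independent conditions on three scalars, so the kernel has dimension at most one.
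\end{proof}

For a general curve, any $\nu-1$ independent rows of $M_k$ thus have kernel $\CC c^k$. Their signed maximal minors form a nonzero multiple of $c^k$, which has no zero coordinate. Hence $\Delta_k(q)$ and $\Delta_k(\oq)$ are nonzero. Together with Section~\ref{isolate}, this proves Theorem~\ref{main}.

\section{Theta Constants of an Arbitrary Curve}\label{secevery}

In this section we prove Theorem~\ref{every}. Let $A$ be indecomposable of dimension $g\ge2$. The matrix $L$ in \eqref{scale} does not change the linear span of the equations \eqref{system}. The scalars $\lambda_s^2$ can be absorbed into the $\mu_s$, which multiplies the forms $B_p(t,t)^2\mu_{s_0}^{2^g}$ by a common constant. So we may assume that $\beta_s=\gamma_s$. Put
\[
\omega_{ij}(\mu)=\sum_{s\in\calQ}\mu_s\gamma_{s,i}\gamma_{s,j}\,b_s,
\]
and let $Z\subset\PP(H)\times\PP(\CC^\calQ)$ be the scheme defined by the equations $t\wedge\omega_{ij}(\mu)=0$.

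\subsection{The expected solutions}
The $b_s$, $s\in V$, form an orthogonal basis of $H\otimes H$ for the standard bilinear form, each of square length $2^g$. Hence $\mu\ne0$ implies that some $\omega_{ij}(\mu)\neq0$, and
\begin{equation}\label{expand}
y\otimes t=2^{-g}\sum_{s\in V}B_s(y,t)\,b_s,\qquad y\wedge t=2^{1-g}\sum_{s\text{ odd}}B_s(y,t)\,b_s.
\end{equation}
Let $t^0=K(0)$ and $\mu^0=(1,\dots,1)$. By \eqref{addition}, $B_s(K(z),t^0)=\vt[s](z)^2$. Differentiating twice at $0$ gives the identity of \cite[Lemma 6]{GSM}:
\[
\partial_i\partial_jK(0)\wedge t^0=2^{2-g}\,\omega_{ij}(\mu^0).
\]
So $(t^0,\mu^0)$ is a solution.

For $v=(\delta,\delta')\in V$, define $h_v\mathbf e_\sigma=(-1)^{\sigma\cdot\delta'}\mathbf e_{\sigma+\delta}$. This is an orthogonal map, and $(h_v\otimes h_v)b_s=(-1)^{\langle v,s\rangle}b_s$. Hence $(t,\mu_s)\mapsto(h_vt,(-1)^{\langle v,s\rangle}\mu_s)$ is an automorphism of $Z$. Let $P_v$ be the image of $(t^0,\mu^0)$. By \eqref{addition},
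\begin{equation}\label{values}
f_{h_vt^0}(z)=B_v\big(t^0,K(z)\big)=\pm\vt[v](z)^2,\qquad B_p(h_vt^0,h_vt^0)=(-1)^{\langle v,p\rangle}\vt[p](0)^2.
\end{equation}
In particular the $P_v$ are $4^g$ distinct points of $Z$. Since $t^0\ne0$, \eqref{expand} also shows that some even theta constant is nonzero.

\subsection{Excluding other solutions}
The key observation is that every solution produces closed meromorphic forms on $A$.

\begin{lemma}\label{closed}
Let $(t,\mu)$ represent a point of $Z$ with values in $\CC$ or in $\CC[\varepsilon]/(\varepsilon^2)$. Then $\omega_{ij}(\mu)=y_{ij}\wedge t$ for vectors $y_{ij}=y_{ji}$, unique modulo $t$. With $F_{ij}=f_{y_{ij}}$, the forms
\[
\xi_i=\sum_{j=1}^g\frac{F_{ij}}{f_t}\,dz_j\qquad(1\le i\le g)
\]
are closed.
\end{lemma}

\begin{proof}
The first claim holds because $t$ is part of a basis. Pair both sides of $y_{ij}\wedge t=\omega_{ij}(\mu)$ with $\partial_kK(z)\otimes K(z)$. For odd $s$, differentiating \eqref{addition} in $z_k$ and putting $w=z$ gives $B_s(\partial_kK(z),K(z))=\gamma_{s,k}\vt[s](2z)$. Therefore
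\[
f_t\,\partial_kF_{ij}-F_{ij}\,\partial_kf_t=\sum_{s\in\calQ}\mu_s\,\gamma_{s,i}\gamma_{s,j}\gamma_{s,k}\,\vt[s](2z).
\]
The left side is $f_t^2\,\partial_k(F_{ij}/f_t)$, and the right side is symmetric in $j$ and $k$.
\end{proof}

\begin{proposition}\label{points}
The scheme $Z$ is reduced and consists of the points $P_v$.
\end{proposition}

\begin{proof}
Let $(t,\mu)$ be a point of $Z$. We use the notation of Lemma~\ref{closed}.

\emph{Step 1: $t$ is proportional to some $h_vt^0$.} Let $D=\Div f_t\in|2\Theta|$. By Lemma~\ref{twotheta}(1) and \eqref{values}, it suffices to show that $D$ is not reduced. Suppose that it is reduced. Then the $\xi_i$ are closed forms on $A$ with at most simple poles along $D$. Near a general point of a component $D'$ they can therefore be written as $\rho_i\,df_t/f_t$ plus a holomorphic form, where the residue $\rho_i=\rho_i(D')$ is a constant. This means that
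\[
F_{ij}=\rho_i\,\partial_jf_t\quad\text{on }D'.
\]
If all the residues along all the components were zero, the functions $F_{ij}/f_t$ would be holomorphic on $A$, hence constant. This would give $\omega_{ij}(\mu)=0$ for all $i,j$, contrary to $\mu\ne0$.

Let $D'$ be any component with a nonzero residue. Since $F_{ij}=F_{ji}$, we have $\rho_i\partial_jf_t=\rho_j\partial_if_t$ on $D'$. So the tangent hyperplane to $D'$ at a general point is the fixed hyperplane $\sum\rho_iz_i=0$. Then $D'$ contains a translate of the image of this hyperplane in $A$, and so $D'$ is a translate of an abelian subvariety.

The residue divisor of a closed meromorphic $1$-form is cohomologous to zero. Thus $\sum_{D'}\rho_i(D')[D']=0$ in $H^2(A,\CC)$ for each $i$. At least one of these relations is nontrivial, which contradicts Lemma~\ref{twotheta}(2).

Applying an automorphism of $Z$, we assume from now on that $t=t^0$, so that $f_t=\vt^2$.

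\emph{Step 2: the solutions $\mu$ of $t^0\wedge\omega_{ij}(\mu)=0$ form the line $\CC\mu^0$.} By Lemma~\ref{closed}, $\vt\,\partial_kF_{ij}-2F_{ij}\vt_k$ is symmetric in $j,k$. So $F_{ij}\vt_k=F_{ik}\vt_j$ on $\Theta$. Since $F_{ij}=F_{ji}$, there is a holomorphic function $\rho$ on the smooth locus of $\Theta$ with $F_{ij}=\rho\,\vt_i\vt_j$. As $\Theta$ is normal, compact and connected, $\rho$ is constant.

The function $\vt_i\vt_j-\vt\vt_{ij}=-\vt^2\partial_i\partial_j\log\vt$ is a second order theta function, and a second order theta function which vanishes on $\Theta$ is a multiple of $\vt^2$. Hence
\begin{equation}\label{hessian}
F_{ij}\equiv\rho\,(\vt_i\vt_j-\vt\vt_{ij})\pmod{\CC\vt^2}.
\end{equation}
The constant $\rho$ depends linearly on $\mu$. If it vanishes, then all $y_{ij}$ are multiples of $t^0$, and $\mu=0$. This proves Step 2.

\emph{Step 3: the tangent space to $Z$ at $P_0$ is zero.} Let $(t^0+\varepsilon\dot t,\ \mu^0+\varepsilon\dot\mu)$ be a solution over $\CC[\varepsilon]/(\varepsilon^2)$, and put $f=f_{\dot t}$. Apply Lemma~\ref{closed}. By \eqref{hessian}, after changing the $y_{ij}$ modulo $t^0+\varepsilon\dot t$ and dividing by $\rho\neq0$, we obtain closed forms
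\[
\xi_i^0+\varepsilon\Big(\frac{\Psi_i}{\vt^2}-\frac f{\vt^2}\,\xi_i^0\Big),\qquad \xi_i^0=-d\Big(\frac{\vt_i}{\vt}\Big),
\]
with $\Psi_i$ holomorphic on $\CC^g$. Hence
\[
d\Big(\frac{\Psi_i}{\vt^2}\Big)=d\Big(\frac f{\vt^2}\Big)\wedge\xi_i^0
=\frac{(\vt_i\,df-2f\,d\vt_i)\wedge d\vt}{\vt^4}-\frac{df\wedge d\vt_i}{\vt^3}.
\]
The left side has a pole of order at most $3$. So $\vt_i\,df-2f\,d\vt_i$ restricts to zero on the smooth locus of $\{\vt=0\}$.

Choose a connected open piece $U$ of this locus on which $\vt_1\vt_2$ has no zero. Then $f/\vt_1^2$ and $f/\vt_2^2$ are constant on $U$. If these constants were nonzero, $\vt_1$ and $\vt_2$ would be proportional on $U$, hence on $\Theta$, contrary to Section~\ref{divisors}. So $f$ vanishes on $\Theta$, and $\dot t\in\CC t^0$. It follows that $t^0\wedge\omega_{ij}(\dot\mu)=0$, and Step 2 gives $\dot\mu\in\CC\mu^0$.
\end{proof}

Proposition~\ref{points} and \eqref{values} prove Theorem~\ref{every}(1).

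\subsection{Eliminating the unknowns}
Put $m=2^g$ and $N=\#\calQ$. We have $N\ge g$, since the gradients span $\CC^g$. Let $\mathcal S$ be the space of forms of bidegree $(4,m)$ in $(t,\mu)$, and let $\mathcal R\subset\mathcal S$ be the row space of $R$.

\begin{lemma}\label{koszul}
Every form in $\mathcal S$ which vanishes at all the points $P_v$ lies in $\mathcal R$.
\end{lemma}

\begin{proof}
We use the standard argument for complexes which are exact off a finite set, cf.\ \cite[Appendix B]{Laz}. Let $E$ be the span of the bilinear forms in \eqref{system}. On $\PP^{m-1}\times\PP^{N-1}$ consider the Koszul complex with terms
\[
\mathcal K_i={\textstyle\bigwedge^i}E\otimes\calO(4-i,m-i),
\]
and denote its cycles and boundaries by $\mathcal Z_i\supset\mathcal B_i$. Then $\mathcal B_0=\mathcal I_Z(4,m)$, and $\mathcal R$ is the image of $H^0(\mathcal K_1)$ in $H^0(\mathcal B_0)$. As $Z$ is reduced, it suffices to show that $H^1(\mathcal Z_1)=0$.

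We claim that $H^i(\mathcal K_{i+1})=0$ for $i\ge1$. By the K\"unneth formula, a nonzero group $H^i(\calO(3-i,m-1-i))$ with $i\ge1$ would require either
\[
i=m-1\ \text{ and }\ 3-i\le-m,\qquad\text{or}\qquad i\in\{N-1,\,m+N-2\}\ \text{ and }\ m-1-i\le-N.
\]
Neither is possible, which proves the claim.

It follows that $H^i(\mathcal B_i)$ injects into $H^{i+1}(\mathcal Z_{i+1})$ for $i\ge1$. It also surjects onto $H^i(\mathcal Z_i)$, because $\mathcal Z_i/\mathcal B_i$ is supported on the finite set $Z$. Descending induction gives $H^i(\mathcal Z_i)=0$ for all $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{every}(2)]
By Lemma~\ref{koszul}, evaluation at the vectors $\big(h_vt^0,((-1)^{\langle v,s\rangle})_s\big)$ embeds $\mathcal S/\mathcal R$ into $\CC^V$. By \eqref{values}, it sends $B_p(t,t)^2\mu_{s_0}^m$ to $\vt[p](0)^4\,(1,\dots,1)$. Some even theta constant is nonzero. So there is a nonzero class $\chi\in\mathcal S/\mathcal R$ such that the last row of $R_p$ has class $\vt[p](0)^4\chi$ for all even $p$.

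As a function of the last row, each maximal minor is a linear form $\psi$ on $\mathcal S/\mathcal R$, and then $\mathcal D_p=\vt[p](0)^4\psi(\chi)$. The rows of $R$ are independent and $\chi\ne0$, so $\psi(\chi)\ne0$ for some set of columns.
\end{proof}

\begin{remark}
Indecomposability cannot be omitted from Theorem~\ref{every}. If $\tau=\tau_1\oplus\tau'$ with $\tau_1\in\HH_1$, then the hyperplanes defined by the $\gamma_s$ do not depend on $\tau_1$, whereas the quotients of theta constants do.
\end{remark}

\section{Products of Odd Theta Characteristics}\label{secspan}

In this section we prove Theorem~\ref{span}. Let $H_v$ be the space of theta functions with the same factor of automorphy as $\vt\cdot\vt[v]$. It has dimension $2^g$, has no base point, and is stable under $z\mapsto-z$.

\begin{lemma}\label{oddodd}
Every even $F\in H_v$ with $F(0)=0$ is a linear combination of the products $\vt[s]\vt[s+v]$ with $s$ and $s+v$ odd.
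\end{lemma}

\begin{proof}
The $4^g$ functions $\vt[s](z+w)\,\vt[s+v](z-w)$ lie in $H_v\otimes H_v$ and are linearly independent, so they form a basis. Choose $F_0\in H_v$ with $F_0(0)=1$. Replacing it by its even part, we may assume that it is even. Expand
\[
F(z)F_0(w)-F_0(z)F(w)=\sum_{s\in V}\alpha_s\,\vt[s](z+w)\,\vt[s+v](z-w).
\]
The left side changes sign under $(z,w)\mapsto(-w,-z)$ and under $(z,w)\mapsto(w,z)$. These substitutions multiply the term of index $s$ by $(-1)^{a(s)}$ and $(-1)^{a(s+v)}$ respectively. So $\alpha_s=0$ unless $s$ and $s+v$ are odd. Now put $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
Let $E(x,y)$ be the prime form of $\calC$, and write $x-y$ also for its Abel--Jacobi image. We use Riemann's vanishing theorem in the following form \cite[Chapters I and II]{Fay73}. Suppose that $\vt[s](w)=0$, and let $D=D_s+w$. If $\ell(D)\ge2$, then $\vt[s](x-y+w)$ vanishes identically. If $\ell(D)=1$, then
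\[
\vt[s](x-y+w)=E(x,y)\,\sigma'(x)\,\sigma(y),
\]
with nonzero sections $\sigma$ of $\calO(D)$ and $\sigma'$ of $\calO(\kappa-D)$.

Let $S\subset\calL(\kappa+v)$ be the image of the multiplication map. By Lemma~\ref{oddodd} and the case $w=0$, we have $F(x-y)/E(x,y)^2\in S\otimes S$ for every even $F\in H_v$ with $F(0)=0$.

Let $\omega$ be a section of $\kappa+v$ whose divisor is $D'+D''$, where $D',D''$ are effective of degree $g-1$ and $\ell(D')=\ell(D'')=1$. Write $D'\sim D_0+w$, so that $D''\sim D_v-w$. The function $G(z)=\vt(z+w)\,\vt[v](z-w)$ belongs to $H_v$ and vanishes at $0$. It satisfies $G(x-y)=E(x,y)^2\,\omega'(x)\,\omega(y)$ for some nonzero $\omega'\in\calL(\kappa+v)$. Taking $F(z)=G(z)+G(-z)$, we get
\[
\omega'\otimes\omega+\omega\otimes\omega'\in S\otimes S,
\]
and therefore $\omega\in S$.

It remains to show that such sections span $\calL(\kappa+v)$. The addition map $\calC_{g-1}\times\calC_{g-1}\to\calC_{2g-2}$ of symmetric products is finite and flat, hence open. So their divisors form an open subset of $|\kappa+v|$. The intersection $\Theta\cap\Div\vt[v]$ is nonempty of dimension at least $g-2$, while the singular loci of the two divisors have dimension at most $g-3$. A point $w$ of the intersection which is smooth on both gives a pair $D',D''$ as above. So the open subset is nonempty, and $S=\calL(\kappa+v)$.
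\end{proof}

\section{Applying the Formula}\label{secapply}

By Cramer's rule, the quotients $\Delta_k(\oq)/\Delta_k(q)$ can be read off from the kernels of the $M_k$. Theorems~\ref{main} and \ref{every} therefore give the following algorithm. It uses only linear algebra over the field generated by the coefficients of the multitangents.

\begin{algo}\label{algorithm}
\emph{Input:} the labeled equations $\beta_s$ of any curve of genus $g\ge2$, and even characteristics $p_1\neq p_2$ with $\vt[p_2](0)\ne0$. \emph{Output:} $\vt[p_1](0)^4/\vt[p_2](0)^4$.
\begin{enumerate}
\item Choose $q,\oq,u,v$ as in Lemma~\ref{choice}, and compute the kernels of $M_1,\dots,M_4$.
\item If each kernel is spanned by one vector $c^k$ with $c^k_qc^k_{\oq}\ne0$, return
\[
(-1)^{a(p_1+p_2)}\,\frac{c^1_q\,c^2_q\,c^3_{\oq}\,c^4_{\oq}}{c^1_{\oq}\,c^2_{\oq}\,c^3_q\,c^4_q}.
\]
\item Otherwise, choose columns with $\mathcal D_{p_2}\ne0$ and return $\mathcal D_{p_1}/\mathcal D_{p_2}$.
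\end{enumerate}
\end{algo}

\begin{example}
Let $\calC$ be the curve $y^2=\prod_{i=1}^6(x-\alpha_i)$, and let $q_i$ be the odd characteristic of the differential $(x-\alpha_i)\,dx/y$. Take $p_1=q_1+q_3+q_4$ and $p_2=q_2+q_3+q_4$, with $q=q_1$, $\oq=q_2$, $u=q_3+q_4$ and $v=q_4+q_5$. The four sets $\bO$ are $\{q_1,q_2,q_k\}$ for $k=6,5,3,4$. Select the two rows with $r=q_3$ in $M_1,M_2$, and the two rows with $r=q_5$ in $M_3,M_4$. The signs of the entries cancel, and \eqref{formula} becomes
\[
\frac{\vt[p_1](0)^4}{\vt[p_2](0)^4}=(-1)^{a(q_1+q_2)}\,
\frac{(\alpha_2-\alpha_6)(\alpha_2-\alpha_5)(\alpha_1-\alpha_3)(\alpha_1-\alpha_4)}{(\alpha_1-\alpha_6)(\alpha_1-\alpha_5)(\alpha_2-\alpha_3)(\alpha_2-\alpha_4)}.
\]
This is the quotient of Thomae's expressions for the partitions $134\,|\,256$ and $234\,|\,156$.
\end{example}

For a general curve of genus $4$, each $M_k$ involves $36$ of the $120$ tritangents, and the determinants in \eqref{formula} have order $35$.

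\begin{remark}
By Theorem~\ref{main}, Step (3) of Algorithm~\ref{algorithm} is not reached for a general curve. We do not know whether it can be reached for a curve with $\ell(D_s)\le1$ for all $s\in V$.
\end{remark}

\end{document}
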